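\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\V}{\mathbb{V}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sb}{\mathbb{S}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Val}{\mathrm{Val}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newenvironment{proofof}[1]{\noindent{\it Proof of #1.}}{\hfill$\square$\medskip}

\begin{document}

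\title[Bases of unitary equivariant valuations]{Dimensions and bases for all spaces of unitary equivariant translation invariant valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B\"or\"oczky, Domokos and Solanes found the dimension of the space of continuous translation invariant $\U(m)$-equivariant valuations with values in symmetric tensors, and a basis for rank one. We give a basis for every rank. More generally, for valuations with values in an arbitrary irreducible $\U(m)$-module, we determine the dimension in closed form and construct an explicit basis.
\end{abstract}
\maketitle

\section{Introduction}

A \emph{valuation} on a euclidean space $\V$ is a map $Z$ from the convex bodies of $\V$ to a vector space such that
\[
Z(K\cup L)+Z(K\cap L)=Z(K)+Z(L)
\]
whenever $K\cup L$ is convex. By Hadwiger's theorem, the intrinsic volumes are a basis of the continuous scalar valuations invariant under rigid motions.

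This theorem has been extended by shrinking the group and by enlarging the target. For the group $\U(m)$ acting on $\V=\C^m$, scalar valuations were classified by Alesker \cite{Ale01,Ale03}, and Bernig and Fu \cite{BF} introduced the basis of hermitian intrinsic volumes. Bernig \cite{Ber09} treated $\SU(m)$. For the rotation group, Alesker, Bernig and Schuster \cite{ABS} found the dimension of the space of translation invariant equivariant valuations for every target module, and Kotrbat\'y and Wannerer \cite{KW} constructed the corresponding highest weight vectors.

For $\U(m)$ and non-scalar targets, Wannerer \cite{Wan14} computed the dimension in the vector valued case. B\"or\"oczky, Domokos and Solanes \cite{BDS} did so for symmetric tensors of any rank $d$. They also gave a basis for $d=1$, and pointed to the problem of finding one for general $d$. We know of no earlier basis for general $d$, and of no formula for the dimension covering all target modules. This paper solves both problems, and then gives a basis for all target modules as well.

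\medskip
Throughout, $m\ge2$, $n=2m$, and $J$ is the complex structure of $\V=\C^m=\R^n$. The inner product $\la\cdot,\cdot\ra$ is extended bilinearly to $\V_\C=\C\otimes_\R\V$. We write $\Val_k$ for the space of complex valued continuous translation invariant valuations of degree $k$, and put $\ell=\min\{k,2m-k\}$. For a finite dimensional $\U(m)$-module $\W$, the $\W$-valued equivariant valuations of this kind form the space $(\Val_k\otimes\W)^{\U(m)}$. Let $\Gamma_\lambda$ be the irreducible module with highest weight $\lambda=(\lambda_1\ge\dots\ge\lambda_m)\in\mathbb Z^m$. Then $\dim(\Val_k\otimes\Gamma_\lambda^*)^{\U(m)}$ is the multiplicity of $\Gamma_\lambda$ in $\Val_k$.

Given a non-increasing integer sequence $\nu$, let $a,c,b$ be the numbers of its entries equal to $1,0,-1$, respectively. Let $n_2$ be the number of entries $\pm2$, and $\mu=\min\{a,b\}$. With $[j]=1+t+\dots+t^{j-1}$, set
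\[
G_\nu(t)=t^{\,n_2+\max\{a,b\}}\,\frac{[c+1]\,[\mu+1]\,[c+\mu+2]}{[2]}
\]
if all $|\nu_i|\le2$ and $a+b$ is even, and $G_\nu=0$ otherwise. We call $\lambda$ \emph{small} if $\lambda=(1^a,0^c,(-1)^b)$. In that case set
\[
E_\lambda(t)=(-t)^{a+b}(1+t^2+\dots+t^{2c}),
\]
and otherwise set $E_\lambda=0$. Finally, $\nu\prec\lambda$ means $\lambda_1\ge\nu_1\ge\lambda_2\ge\dots\ge\nu_{m-1}\ge\lambda_m$.

\begin{theorem}\label{thm:dim}
For every highest weight $\lambda$ of $\U(m)$,
\[
\sum_{k=0}^{2m}\dim(\Val_k\otimes\Gamma_\lambda^*)^{\U(m)}\,t^k
=E_\lambda(t)+t\sum_{\nu\prec\lambda}G_\nu(t).
\]
\end{theorem}

The last sum has at most $16$ non-zero terms. For instance, $m=3$ and $\lambda=(2,1,-2)$ give $2t^2+4t^3+2t^4$. The weights $(p,0,\dots,0,-q)$ are those treated in \cite{BDS}.

\begin{corollary}\label{cor:occur}
The module $\Gamma_\lambda$ occurs in some $\Val_k$ if and only if $\lambda_2\le2$ and $\lambda_{m-1}\ge-2$, except that $\pm(1,\dots,1)$ do not occur for odd $m$. The dimensions for the group $\SU(m)$ are obtained by summing the formula of Theorem~\ref{thm:dim} over the weights $\lambda+(j,\dots,j)$, $j\in\mathbb Z$.
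\end{corollary}

We turn to bases. The spaces $\Val_0$ and $\Val_{2m}$ are spanned by the Euler characteristic and the volume, so let $1\le k\le 2m-1$. For a function $P(u)(E)$ of a unit vector $u$ and a real $k$-plane $E$, and a polytope $K$, put
\begin{equation}\label{eq:Phi}
\Phi_P(K)=\sum_F\mathrm{vol}_k(F)\int_{N(K,F)}P(u)(\vec F)\,du .
\end{equation}
Here $F$ runs over the $k$-faces, $\vec F$ is the linear space parallel to $F$, and $N(K,F)$ is the set of outer unit normals at $F$. For all $P$ used below, $\Phi_P$ extends to an element of $\Val_k$ (see Section~\ref{sec:general}).

For vectors $\phi_i,\psi_i\in\V_\C$, let $D_E^j(\phi_1,\psi_1;\dots;\phi_s,\psi_s)$ be the coefficient of $\tau^j\varepsilon_1\cdots\varepsilon_s$ in the determinant of the bilinear form
\begin{equation}\label{eq:form}
(v,w)\mapsto\la v,w\ra+\tau\la Jv,w\ra+\sum_{i=1}^s\varepsilon_i\la\phi_i,v\ra\la\psi_i,w\ra
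\end{equation}
in an orthonormal basis of $E$. For $s=0$, $D^{2i}_E$ is the $i^{\rm th}$ elementary symmetric function of the squared cosines of the K\"ahler angles of $E$. We regard $\Sb^d(\V_\C)$ as the space of homogeneous polynomials of degree $d$ in $x\in\V$, and write
\[
x^\pm=\tfrac12(x\mp\sqrt{-1}Jx),\qquad h_\pm=\la x^\pm,u\ra .
\]

\begin{theorem}\label{thm:sym}
Let $1\le k\le 2m-1$ and $d\ge0$. A basis of $(\Val_k\otimes\Sb^d(\V_\C))^{\U(m)}$ is formed by the valuations $|x|^{d-p-q}\,\Phi_P$, where $p,q\ge0$, the number $d-p-q$ is even and non-negative, and $P$ runs over the table below. Rows containing a negative exponent are omitted.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l||l}
P&\text{range}\\ \hline\hline
h_+^ph_-^q\,D_E^{2i}&0\le2i\le\ell,\quad i\ne0\text{ if }p+q=1\\
h_+^{p-2}h_-^q\,D_E^{2i}(x^+,x^+)&2\le 2i\le\ell-1\\
h_+^ph_-^{q-2}\,D_E^{2i}(x^-,x^-)&2\le 2i\le\ell-1\\
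h_+^{p-1}h_-^{q-1}\,D_E^{j}(x^+,x^-)&1\le j\le\min\{\ell-1,m-2\}\\
h_+^{p-2}h_-^{q-2}\,D_E^{2i}(x^+,x^+;x^-,x^-)&0\le2i\le\ell-2
\end{array}
\]
\end{theorem}

Complex conjugation permutes this basis up to sign, because $D^j_E(x^-,x^+)=(-1)^jD_E^j(x^+,x^-)$. So the non-zero real and imaginary parts, taken from one member of each conjugate pair, are a basis of the real space considered in \cite{BDS}.

For a general target, Section~\ref{sec:general} lists a finite set $\cP_k(\lambda)$ of functions $P$, each an explicit product of linear factors and elementary double forms.

\begin{theorem}\label{thm:general}
Let $1\le k\le2m-1$, let $\lambda$ be any highest weight, and let $v$ be a lowest weight vector of $\Gamma_\lambda^*$. Then the valuations
\[
Z_P(K)=\int_{\U(m)}\Phi_P(g^{-1}K)\,gv\,dg,\qquad P\in\cP_k(\lambda),
\]
form a basis of $(\Val_k\otimes\Gamma_\lambda^*)^{\U(m)}$.
\end{theorem}

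\section{Double forms and branching rules}\label{sec:forms}

The plan is as follows. In this section we decompose a finite dimensional module $M_k$ of double forms. Section~\ref{sec:module} expresses $\Val_k$ through the analogous module for $\U(m-1)$, which gives the dimensions. After that, only linear independence has to be proved, and this is done by means of a symbol defined on isotropic vectors. The standard facts from representation theory used below are in \cite{GW,Howe}.

Let $r\ge0$. The complexification of the real space $\C^r$ has a basis $e_1,\dots,e_r,f_1,\dots,f_r$ with
\[
Je_i=\sqrt{-1}\,e_i,\quad f_i=\bar e_i,\quad \la e_i,f_j\ra=\delta_{ij},\quad\la e_i,e_j\ra=\la f_i,f_j\ra=0 .
\]
The raising operators of $\U(r)$ act by $e_j\mapsto e_i$, $f_i\mapsto-f_j$ for $i<j$. In a unitary module, $\pr_\nu$ denotes the orthogonal projection onto the space of highest weight vectors of weight $\nu$. It commutes with equivariant maps.

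For a subspace $N$ of this complexification, let $\cD(N)=\Lambda(N\otimes\C^2)$. We omit $N$ when it is the whole space, and we omit wedge signs. Let $\mathbf b_1,\mathbf b_2$ be the standard basis of $\C^2$, and write
\[
v(y)=v\otimes y,\qquad v=v(\mathbf b_1),\qquad v'=v(\mathbf b_2),\qquad v\cdot w=vw'+wv' .
\]
Thus $v(y)v(z)=[y,z]\,vv'$, where $[y,z]=y_1z_2-y_2z_1$. The form $\la\cdot,\cdot\ra$ extends to $\cD$ by determinants, and $(w_1|w_2)=\la w_1,\bar w_2\ra$ is an invariant hermitian product. The monomials in $e_i,e_i',f_i,f_i'$ are orthonormal for it.

Let $M_k(N)$ be the space of $\SL_2$-invariants of degree $2k$ in $\cD(N)$. By the skew Cauchy formula, it is the irreducible $\mathrm{GL}(N)$-module whose diagram has two columns of length $k$. Hence
\begin{equation}\label{eq:JT}
M_k(N)=\Lambda^kN\cdot\Lambda^kN-\Lambda^{k+1}N\cdot\Lambda^{k-1}N
\end{equation}
in the representation ring, and $M_k(N)$ is spanned by the elements
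\[
(v_1\wedge\dots\wedge v_k)^{(2)}:=v_1v_1'\cdots v_kv_k' .
\]
If $v_1,\dots,v_k$ is an orthonormal basis of a real plane $E$, we call this element $E^{(2)}$. By Zariski density the $E^{(2)}$ span $M_k$. We may therefore identify $w\in M_k$ with the function $w(E)=\la w,E^{(2)}\ra$.

\subsection*{Monomials}
Let $\nu$ be a highest weight of $\U(r)$ with all $|\nu_i|\le2$. For a $2\times2$ matrix $X$ with adjugate $X^*$, put
\[
\theta_i=e_i(X\mathbf b_1)f_i'-e_i(X\mathbf b_2)f_i .
\]
The sum of the $\theta_i$ is $\U(r)$-invariant. So for $y,z\in\C^2$,
\[
v_\nu(X,y,z)=\exp\Big(\sum_i\theta_i\Big)\prod_{\nu_i=2}e_ie_i'\prod_{\nu_i=1}e_i(y)\prod_{\nu_i=-1}f_i(z)\prod_{\nu_i=-2}f_if_i'
\]
is a highest weight vector of weight $\nu$ in $\cD$. It equals $T_1\cdots T_r$, where $T_i=e_ie_i'$ if $\nu_i=2$, $T_i=f_if_i'$ if $\nu_i=-2$, and
\begin{equation}\label{eq:T}
T_i=\begin{cases}
e_i(y)-e_ie_i'f_i(X^*y)&\text{if }\nu_i=1,\\
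1+\theta_i-\det X\,e_ie_i'f_if_i'&\text{if }\nu_i=0,\\
f_i(z)-f_if_i'e_i(Xz)&\text{if }\nu_i=-1.
\end{cases}
\end{equation}

Suppose that $a+b$ is even. Divide the indices into blocks. Each index with an even entry is a block. The others are grouped into $\mu$ pairs with entries $(1,-1)$ and $|a-b|/2$ pairs with equal entries. The table below lists $\SL_2$-invariant elements for each block. Its last column gives, up to sign, the product $(T_i|\cdot)$ or $(T_iT_j|\cdot)$ with the element, as read off from \eqref{eq:T}.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c||l|c|l}
\text{entries}&\text{element}&\text{lies in}&\text{value}\\ \hline\hline
2&e_ie_i'&M_1&1\\
-2&f_if_i'&M_1&1\\ \hline
0&1&M_0&R_0=1\\
&e_i\cdot f_i&M_1&R_1=\operatorname{tr}X\\
&e_ie_i'f_if_i'&M_2&R_2=\det X\\ \hline
(1,-1)&e_i\cdot f_j&M_1&Q_0=[y,z]\\
&e_ie_i'(f_i\cdot f_j)&M_2&Q_1=[y,Xz]\\
&e_ie_i'f_jf_j'(f_i\cdot e_j)&M_3&Q_2=[y,X^2z]\\ \hline
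(1,1)&e_ie_i'(f_i\cdot e_j)&M_2&[y,Xy]\\
(-1,-1)&f_if_i'(e_i\cdot f_j)&M_2&[z,Xz]
\end{array}
\]
Let $\alpha=(\alpha_0,\alpha_1,\alpha_2)$ and $\beta=(\beta_0,\beta_1,\beta_2)$ be multi-indices with $|\alpha|=c$ and $|\beta|=\mu$. Fix a product $w_{\alpha,\beta}$ of one element from each block, in which the value $R_j$ is used $\alpha_j$ times and $Q_j$ is used $\beta_j$ times. Then $w_{\alpha,\beta}$ has weight $\nu$ and lies in $M_k$, where
\begin{equation}\label{eq:degree}
k=n_2+\max\{a,b\}+\alpha_1+2\alpha_2+\beta_1+2\beta_2 .
\end{equation}
Moreover,
\begin{equation}\label{eq:value}
(v_\nu(X,y,z)\,|\,w_{\alpha,\beta})=\pm A_\nu R^\alpha Q^\beta,
\end{equation}
where $A_\nu$ is a power of $[y,Xy]$ or $[z,Xz]$ depending only on $\nu$.

We call $w_{\alpha,\beta}$ and $R^\alpha Q^\beta$ \emph{standard} if $\alpha_1\beta_1=0$. Let $\cB(\nu)$ be the set of standard $w_{\alpha,\beta}$, and $\cB_k(\nu)=\cB(\nu)\cap M_k$. These sets are taken to be empty if $a+b$ is odd or some $|\nu_i|>2$.

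\begin{lemma}\label{lem:ring}
The standard monomials are a basis of the bigraded ring
\[
\cA=\C[R_0,R_1,R_2,Q_0,Q_1,Q_2]/(R_0Q_2-R_1Q_1+R_2Q_0).
\]
A bihomogeneous element of $\cA$ which vanishes as a function of $(X,y,z)$ is zero.
\end{lemma}

\begin{proof}
The first claim follows by dividing by the relation, with leading term $R_1Q_1$. The functions in the table satisfy the relation by the Cayley--Hamilton theorem. The functions $R_1,R_2,Q_0,Q_1$ are algebraically independent, as diagonal matrices $X$ already show. So an element as in the statement vanishes on the part $R_0\neq0$ of the quadric defined by the relation. This quadric is irreducible.
\end{proof}

We put $N(c,\mu)=\frac12(c+1)(\mu+1)(c+\mu+2)$. Note that it vanishes if $c=-1$ or $\mu=-1$.

\begin{proposition}\label{prop:M}
The vectors $\pr_\nu w$, $w\in\cB_k(\nu)$, are a basis of the highest weight vectors of weight $\nu$ in $M_k$. Their number is the coefficient of $t^k$ in $G_\nu(t)$.
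\end{proposition}

\begin{proof}
Since $(v_\nu|\pr_\nu w)=(v_\nu|w)$, independence follows from \eqref{eq:value} and Lemma~\ref{lem:ring}. The monomials $R^\alpha$ with $|\alpha|=c$, counted by $\alpha_1+2\alpha_2$, have generating function $[c+1][c+2]/[2]$, and similarly for the $Q^\beta$. Discarding the multiples of $R_1Q_1$ leaves
\[
\frac{[c+1][\mu+1]}{[2]^2}\big([c+2][\mu+2]-t^2[c][\mu]\big)=\frac{[c+1][\mu+1][c+\mu+2]}{[2]} .
\]
With \eqref{eq:degree} this proves the second claim. In particular, $\cB(\nu)$ has $N(c,\mu)$ elements when it is not empty.

It remains to compute the total multiplicity of $\Gamma_\nu$ in $\bigoplus_kM_k=\cD^{\SL_2}$. As a $\U(r)\times\SL_2$-module,
\[
\cD\cong\Lambda(\C^r\otimes\C^4)\otimes{\det}^{-2},\qquad \C^4=\C^2\oplus\C^2 .
\]
By the skew Cauchy formula, $\Gamma_\nu$ occurs only if all $|\nu_i|\le2$. Its multiplicity space is then the irreducible $\SL_4$-module with Dynkin labels $(b,c,a)$. The element $-1\in\SL_2$ acts on this space by $(-1)^{a+b}$, so there are no invariants when $a+b$ is odd.

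If $a+b$ is even, the multiplicity space is the $\SO(6)$-module with highest weight
\[
(l_1,l_2,l_3)=\big(c+\tfrac{a+b}2,\ \tfrac{a+b}2,\ \pm\tfrac{a-b}2\big).
\]
Under $\SL_2$ we have $\Lambda^2\C^4=\C\oplus\C\oplus\C\oplus\Sb^2(\C^2)$, so $\SL_2$ acts through the standard subgroup $\SO(3)\subset\SO(6)$. The branching rules for $\SO(6)\supset\SO(5)\supset\SO(4)\supset\SO(3)$ give one invariant for each integer triple $(i_1,i_2,i)$ with
\[
l_1\ge i_1\ge l_2\ge i_2\ge|l_3|,\qquad i_1\ge i\ge i_2 .
\]
As $l_1-l_2=c$ and $l_2-|l_3|=\mu$, there are $N(c,\mu)$ such triples.
\end{proof}

\subsection*{K\"ahler determinants}
For a real orthonormal basis $(v_i)$ put $\gamma=\sum v_iv_i'$ and $\omega=\sum\la Jv_i,v_j\ra v_iv_j'$. Then
\[
\gamma=\sum(e_if_i'+f_ie_i'),\qquad\sqrt{-1}\,\omega=\sum(e_if_i'-f_ie_i').
\]
By the Cauchy--Binet formula, $E\mapsto D_E^j(\phi_1,\psi_1;\dots;\phi_s,\psi_s)$ is the $M_k$-component of
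\[
\phi_1\psi_1'\cdots\phi_s\psi_s'\,\frac{\omega^j\gamma^{k-s-j}}{j!\,(k-s-j)!}.
\]
We denote this element of $M_k$ by $D^j(\phi_1,\psi_1;\dots)$. Its pairing with $(v_1\wedge\dots\wedge v_k)^{(2)}$ is computed from the matrix of \eqref{eq:form} in $v_1,\dots,v_k$, also for complex $v_i$.

\begin{lemma}\label{lem:det}
Let $0\le k\le2r$ and $l=\min\{k,2r-k\}$. Each of the following families is linearly independent in $M_k$:
\begin{itemize}
\item[(i)] $D^{2i}$ for $0\le2i\le l$;
\item[(ii)] $D^j(e_1,f_r)$ for $0\le j\le\min\{l-1,r-2\}$;
\item[(iii)] $D^{2i}(e_1,e_1;f_r,f_r)$ for $0\le2i\le l-2$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) On $\C^q\oplus\R^{k-2q}$ the value of $D^{2i}$ is $\binom qi$, a polynomial of degree $i$ in $q$. The range $\max\{0,k-r\}\le q\le k/2$ contains $\lfloor l/2\rfloor+1$ integers.

(ii) Take $\nu=(1,0,\dots,0,-1)$ and $X=\mathrm{diag}(1+\tau,1-\tau)$. Then
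\[
v_\nu(X,\mathbf b_1,\mathbf b_2)=e_1f_r'\exp(\gamma+\sqrt{-1}\,\tau\omega).
\]
So for $w\in M_k$, the polynomial $(v_\nu|w)$ equals $\sum_j(\sqrt{-1}\,\tau)^j(D^j(e_1,f_r)|w)$. Let $w$ be a monomial, not necessarily standard, containing $Q_s$. By \eqref{eq:value} we obtain a non-zero multiple of $(1-\tau^2)^{\alpha_2}(1-\tau)^s$. The constraints are $\alpha_1=k-1-2\alpha_2-s\ge0$ and $\alpha_1+\alpha_2\le r-2$.

If $k<r$, the choices $s\in\{0,1\}$ give one polynomial of each degree $0,\dots,k-1$. If $k\ge r$, the choices $s\in\{1,2\}$ give one of each degree from $\max\{1,2k-2r\}$ to $k-1$, and each divides the next. In both cases they span the space of products $g(\tau)g_1(\tau)$, where $g$ is fixed with $g(0)\ne0$, and $\deg g_1\le\min\{l-1,r-2\}$. On this space the coefficients of $\tau^j$, for $j$ in the stated range, are independent functionals.

(iii) Pair with $f_1f_1'e_re_r'Y$, where $Y\in M_{k-2}$ involves only the indices $2,\dots,r-1$, and apply (i).
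\end{proof}

\section{The $\U(m)$-module structure of $\Val_k$}\label{sec:module}

Let $\U(m-1)$ be the stabilizer of a unit vector $u$, and let $L$ be the complexification of $\{u,Ju\}^\perp$.

\begin{proposition}\label{prop:ind}
For $0\le k\le n$, the following identity holds for the multiplicities of all irreducible $\U(m)$-modules:
\[
\Val_k=\mathrm{Ind}_{\U(m-1)}^{\U(m)}M_{k-1}(L)+(-1)^k\Lambda^k\V_\C .
\]
\end{proposition}

\begin{proof}
For $k\in\{0,n\}$ we have $M_{k-1}(L)=0$ and the claim is clear. Let $0<k<n$ and $s=n-k-1$. Denote by $\Omega_p^{k,j}$ the space of translation invariant forms of bidegree $(k,j)$ on $\V\times S^{n-1}$, modulo the ideal generated by the contact form and its differential. Bernig \cite{Ber12} (see also \cite[Section 4]{ABS}) proved that there is an exact sequence of $\SO(n)$-modules
\[
0\to\Lambda^k\V_\C\to\Omega_p^{k,0}\to\dots\to\Omega_p^{k,s}\to\Val_k^\infty\to0 .
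\]
Here $\Val_k^\infty$ is the dense subspace of smooth valuations.

Let $T=\C\oplus L$ be the complexified tangent space of the sphere at $u$. Multiplication by the symplectic form is injective in the degrees concerned, and $\U(m)$ is transitive on the sphere. Hence, for $j\le s$, the module $\Omega_p^{k,j}$ is induced from
\[
\Lambda^kT\cdot\Lambda^jT-\Lambda^{k-1}T\cdot\Lambda^{j-1}T .
\]
All multiplicities are therefore finite, and by density they agree in $\Val_k^\infty$ and $\Val_k$.

Since $\Lambda^jT=\Lambda^jL+\Lambda^{j-1}L$ and $\dim L=n-2$, the alternating sums telescope:
\[
\sum_{j=0}^s(-1)^{s-j}\Lambda^jT=\Lambda^sL=\Lambda^{k-1}L,\qquad
\sum_{j=0}^s(-1)^{s-j}\Lambda^{j-1}T=\Lambda^{s-1}L=\Lambda^kL .
\]
So $\Val_k-(-1)^k\Lambda^k\V_\C$ is induced from
\[
\Lambda^kT\cdot\Lambda^{k-1}L-\Lambda^{k-1}T\cdot\Lambda^kL=\Lambda^{k-1}L\cdot\Lambda^{k-1}L-\Lambda^{k-2}L\cdot\Lambda^kL .
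\]
By \eqref{eq:JT} this is $M_{k-1}(L)$.
\end{proof}

\begin{proofof}{Theorem~\ref{thm:dim}}
The restriction of $\Gamma_\lambda$ to $\U(m-1)$ is $\bigoplus_{\nu\prec\lambda}\Gamma_\nu$. By Frobenius reciprocity and Proposition~\ref{prop:M}, the induced term in Proposition~\ref{prop:ind} contributes $t\sum_{\nu\prec\lambda}G_\nu(t)$. By the Lefschetz decomposition, $\Lambda^k\V_\C$ contains only small weights. It contains $(1^a,0^c,(-1)^b)$ once for each $k=a+b,a+b+2,\dots,a+b+2c$, and for no other $k$. This contributes $E_\lambda(t)$.
\end{proofof}

We record the two cases needed later.

\begin{lemma}\label{lem:small}
For $\lambda=(1^a,0^c,(-1)^b)$ with $a\ge b$, the multiplicity of $\Gamma_\lambda$ in $\bigoplus_k\Val_k$ is
\[
\begin{cases}
N(c,b)+N(c,b-1)&\text{if $a+b$ is even},\\
N(c-1,0)&\text{if $a$ is odd and $b=0$},\\
3N(c,b-1)-N(c,b-2)&\text{if $a+b$ is odd and $b\ge1$}.
\end{cases}
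\]
\end{lemma}

\begin{proof}
For $\nu\prec\lambda$, the numbers of entries $1,0,-1$ form one of the triples
\[
(a-1,c+1,b-1),\quad(a,c-1,b),\quad(a-1,c,b),\quad(a,c,b-1).
\]
Each triple without a negative member occurs once. Setting $t=1$ in Theorem~\ref{thm:dim} gives $N(c+1,b-1)+N(c-1,b)+c+1$ if $a+b$ is even. It gives $N(c,b)+N(c,b-1)-c-1$ if $a+b$ is odd. Expanding shows that these are the stated numbers.
\end{proof}

\begin{lemma}\label{lem:pq}
Let $1\le k\le n-1$, $p\ge q$ and $\ell_1=\min\{\ell-1,m-2\}$. The weights $(p,0,\dots,0,-q)$ and $(q,0,\dots,0,-p)$ have the following multiplicity in $\Val_k$:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c||c|c|c}
&q=0&q=1&q\ge2\\ \hline\hline
p=0&1+\lfloor\ell/2\rfloor&&\\
p=1&\lfloor\ell/2\rfloor&1+\lfloor\ell/2\rfloor+\ell_1&\\
p\ge2&\ell&\ell+\ell_1&2\ell-1+\ell_1
\end{array}
\]
\end{lemma}

\begin{proof}
The relevant $\nu$ are $(i,0,\dots,0,-j)$ with $i\le\min\{p,2\}$, $j\le\min\{q,2\}$ and $i+j$ even. The coefficient of $t^{k-1}$ in $G_\nu$ is $\lceil\ell/2\rceil$ for $(i,j)=(0,0)$ and $\lfloor\ell/2\rfloor$ for $(2,0)$ and $(0,2)$. It is $\ell_1$ for $(1,1)$ and $\lfloor(\ell-1)/2\rfloor$ for $(2,2)$. For $m=2$ the last two weights do not exist, and the last two numbers are zero. The term $E_\lambda$ adds $1$ for even $k$ if $p=q\le1$, and subtracts $1$ for odd $k$ if $p+q=1$.
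\end{proof}

\begin{proofof}{Corollary~\ref{cor:occur}}
Small weights are covered by Lemma~\ref{lem:small} and complex conjugation. Any other $\lambda$ occurs exactly when some $\nu\prec\lambda$ has all $|\nu_i|\le2$ and $\sum\nu_i$ even. The first requirement can be met if and only if $\lambda_2\le2$ and $\lambda_{m-1}\ge-2$. In that case either $\nu$ is forced to be $\pm(2,\dots,2)$, or both parities are available. For the last claim, note that the $\Gamma_{\lambda+(j,\dots,j)}$ are precisely the irreducible modules with the same restriction to $\SU(m)$ as $\Gamma_\lambda$.
\end{proofof}

\begin{remark}
Taking alternating sums in the exact sequence above is the method of \cite{Ber12,ABS}, while \cite{BDS} restricts the $\SO(n)$-decomposition of \cite{ABS} to $\U(m)$. Summing Lemma~\ref{lem:pq} recovers \cite[Theorem 1.1]{BDS}. The multiplicity table in the preprint of \cite{BDS} has $m-1$ for $k=m$, $p\ge2$, $q=0$. The value $m$ obtained here is the one used in the subsequent computations of that paper.
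\end{remark}

\section{A basis for valuations with values in an irreducible module}\label{sec:general}

Let $1\le k\le n-1$. We regard $\Sb^\delta(\V_\C)\otimes M_k$ as the space of homogeneous polynomial maps $\V_\C\to M_k$ of degree $\delta$, with $v\in\V_\C$ standing for $\la v,u\ra$. It carries the hermitian product for which $(v^\delta|w^\delta)=(v|w)^\delta$.

For a polynomial map $P$, write $P(u)(E)=\sum p_{I,I'}(u)\,E_IE_{I'}$ in the Pl\"ucker coordinates $E_I$ of a unit $k$-vector of $E$. Up to a fixed sign, \eqref{eq:Phi} is the integral of the form $\sum p_{I,I'}(u)\,dx_I\wedge\iota_u(*du_{I'})$ over the normal cycle of $K$. So $\Phi_P\in\Val_k$ (see \cite[Section 2]{ABS}), and $P\mapsto\Phi_P$ is $\mathrm O(n)$-equivariant. Constant $P$ give the constant coefficient valuations studied in \cite{BF,Wan20}.

\subsection*{The symbol}
Let $P$ be homogeneous. For $\zeta\in\V_\C\setminus\{0\}$ with $\la\zeta,\zeta\ra=0$, and $Y\in M_{k-1}(\zeta^\perp)$, define
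\[
\sigma P(\zeta,Y)=\la P(\zeta),\zeta\zeta'Y\ra .
\]
The space $\zeta^\perp$ is the sum of $\C\zeta$ and the complexification of $\{\operatorname{Re}\zeta,\operatorname{Im}\zeta\}^\perp$. So $\sigma P$ is determined by its values at $Y=F^{(2)}$, where $F$ is a real $(k-1)$-plane orthogonal to $\zeta$. For these $Y$ we write $\sigma P(\zeta,F)$.

The next proof restricts valuations to subspaces of dimension $k+1$, an idea going back to Schneider \cite{Sch96}. Recall that $D^0$ is the constant function $1$.

\begin{lemma}\label{lem:symbol}
Let $P$ have degree at most $\delta$, with homogeneous part $P_\delta$ in degree $\delta\ge0$. Let $H$ be a homogeneous scalar polynomial of degree $\delta+2$. If $\Phi_{P+HD^0}=0$, then
\[
\sigma P_\delta(\zeta,F)=C\,H(\zeta)
\]
for all $\zeta,F$, with a constant $C>0$. In particular, $\Phi_P=0$ implies $\sigma P_\delta=0$.
\end{lemma}

\begin{proof}
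Let $E$ be a real $(k+1)$-plane with Hodge operator $*$. For a full dimensional polytope $K\subset E$, the value $\Phi_{P+HD^0}(K)$ is the integral against the surface area measure of $K$ of the function
\[
f(v)=\int\Big(\la P(tv+\eta),(*v)^{(2)}\ra+H(tv+\eta)\Big)\,d(t,\eta),\qquad v\in E .
\]
Here $(t,\eta)$ runs over the unit vectors of $\R\oplus E^\perp$ with $t\ge0$. The function $f$ is a polynomial of degree at most $\delta+2$. Its part of degree $\delta+2$ is
\begin{equation}\label{eq:top}
C_\delta\la P_\delta(v),(*v)^{(2)}\ra+C_{\delta+2}H(v),\qquad C_j=\int t^j\,d(t,\eta)>0 .
\end{equation}
Since all these values vanish, Minkowski's existence theorem shows that $f$ agrees with a linear function on the unit sphere of $E$ (cf.\ \cite{McM}). The difference is divisible by $\la v,v\ra-1$. As $\delta+2\ge2$, it follows that \eqref{eq:top} is divisible by $\la v,v\ra$.

Now let $E$ be spanned by $\operatorname{Re}\zeta$, $\operatorname{Im}\zeta$ and $F$. Then $*\zeta$ is $\pm\sqrt{-1}\,\zeta$ times a unit $(k-1)$-vector of $F$, so $(*\zeta)^{(2)}=-\zeta\zeta'F^{(2)}$. The vanishing of \eqref{eq:top} at $\zeta$ is the claim, with $C=C_{\delta+2}/C_\delta$.
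\end{proof}

\subsection*{The sets $\cP_k(\lambda)$}
The map $e_i\leftrightarrow f_{m+1-i}$ comes from an isometry of $\V$ normalizing $\U(m)$. It takes highest weight vectors of weight $\lambda$ to those of weight $(-\lambda_m,\dots,-\lambda_1)$. So it suffices to define $\cP_k(\lambda)$ when $\lambda_1\ge2$, and when $\lambda$ is small with $a\ge b$. For the remaining weights we transport the definition by this map. Put
\[
\xi=e_1+f_m,\qquad\rho=e_1-f_m,\qquad\kappa=e_m-f_1 .
\]
Then $\xi$ is isotropic and $\rho,\kappa\in\xi^\perp$. The set $\cP_k(\lambda)$ consists of those polynomials below that take values in $M_k$. Monomials $w$ are formed as in Section~\ref{sec:forms}, on the indices indicated.

\begin{itemize}
\item[(A)] If $\lambda_1\ge2$, take
\[
\la e_1,u\ra^{\lambda_1-2}\prod_{i=2}^m\la f_i,u\ra^{\nu_{i-1}-\lambda_i}\;e_1e_1'\,w,
\]
where $\nu\prec\lambda$ and $w\in\cB(\nu)$ is on the indices $2,\dots,m$.

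\item[(B)] If $\lambda$ is small and $a+b$ is even, take the constants $w\in\cB(\lambda)$. If $b\ge1$, take also $\la\xi,u\ra^2\xi\xi'\kappa\kappa'w$, where $w\in\cB(\lambda_2,\dots,\lambda_{m-1})$ is on the indices $2,\dots,m-1$.

\item[(C)] If $\lambda$ is small, $a$ is odd and $b=0$, take $\la\xi,u\ra\,\xi\xi'\kappa\kappa'w$, where $w\in\cB(\lambda_2,\dots,\lambda_{m-1})$ is on the indices $2,\dots,m-1$. If $c=0$, take nothing.

\item[(D)] If $\lambda$ is small, $a+b$ is odd and $b\ge1$, take $\la\xi,u\ra\,\xi\xi'Y_jw$ for $j=1,2,3$, where
\[
Y_1=\kappa\cdot e_2,\qquad Y_2=e_2e_2'(\kappa\cdot f_2),\qquad Y_3=\kappa\kappa'e_2e_2'(\rho\cdot f_2),
\]
and $w\in\cB(\lambda_3,\dots,\lambda_{m-1})$ is on the indices $3,\dots,m-1$. For $j=3$, only the $w$ with $\beta_0=0$ are used.
\end{itemize}

Integrands of the shape $\la\xi,u\ra^\delta\xi\xi'Y$ are closely related to the forms by which Kotrbat\'y and Wannerer \cite{KW} represent the highest weight vectors for $\SO(n)$.

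\begin{proposition}\label{prop:A}
In case {\rm(A)}, the valuations $\Phi_{\pr_\lambda P}$, $P\in\cP_k(\lambda)$, are linearly independent.
\end{proposition}

\begin{proof}
Let $N$ be the span of the $e_i,f_i$ with $i\ge2$, and $\lambda'=(\lambda_2,\dots,\lambda_m)$. Let $S$ be the algebra of polynomials in $\la f_2,u\ra,\dots,\la f_m,u\ra$. For $Y\in S\otimes M_{k-1}(N)$ put
\[
\widehat Y=\la e_1,u\ra^{\lambda_1-2}e_1e_1'Y .
\]
The map $Y\mapsto\widehat Y$ is $\U(m-1)$-equivariant, and the raising operators $e_j\mapsto e_1$, $f_1\mapsto-f_j$ annihilate its image. So it sends highest weight vectors of weight $\lambda'$ to highest weight vectors of weight $\lambda$. If $Y$ has weight $\lambda'$, then $Y-\pr_{\lambda'}Y$ is a sum of images of lowering operators, and $\pr_\lambda$ kills such images. Hence $\pr_\lambda\widehat Y=\widehat{\pr_{\lambda'}Y}$.

The elements of $\cP_k(\lambda)$ are the $\widehat{s_\nu w}$, where $s_\nu\in S$ is the monomial in (A). By Pieri's rule, $S\otimes\Gamma_\nu$ contains $\Gamma_{\lambda'}$ once. A highest weight vector in a tensor product has a non-zero component along the highest weight line of the second factor. The weight spaces of $S$ are one dimensional, so this component is a multiple of $s_\nu$ times a highest weight vector of $\Gamma_\nu$.

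Together with Proposition~\ref{prop:M}, this shows that the vectors $\pr_{\lambda'}(s_\nu\,\pr_\nu w)$, $w\in\cB_{k-1}(\nu)$, are independent. They lie in $S$ times the $\nu$-isotypic part of $M_{k-1}(N)$. On the other hand, $w-\pr_\nu w$ lies in isotypic parts whose highest weights strictly dominate $\nu$. By triangularity, the vectors $\pr_{\lambda'}(s_\nu w)$, for all $\nu$ and $w$, are independent.

It remains to show that $\Phi_{\widehat Y}=0$ forces $Y=0$. Otherwise let $Y_0\neq0$ be the top homogeneous part of $Y$. Then $\sigma\widehat{Y_0}=0$ by Lemma~\ref{lem:symbol}. Take $\zeta=f_1+\sum_{i\ge2}c_ie_i$, which is isotropic, and $v_1,\dots,v_{k-1}\in N$. The vectors $\tilde v_j=v_j-\la v_j,\zeta\ra e_1$ lie in $\zeta^\perp$. Since $\la e_1,\zeta\ra=1$ and $\la e_1,\tilde v_j\ra=0$,
\[
0=\sigma\widehat{Y_0}\big(\zeta,(\tilde v_1\wedge\dots\wedge\tilde v_{k-1})^{(2)}\big)=\la Y_0(\zeta),(v_1\wedge\dots\wedge v_{k-1})^{(2)}\ra .
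\]
The values $\la f_i,\zeta\ra=c_i$ are arbitrary. So $Y_0=0$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:BCD}
In cases {\rm(B)}, {\rm(C)} and {\rm(D)}, the valuations $\Phi_{\pr_\lambda P}$, $P\in\cP_k(\lambda)$, are linearly independent.
\end{proposition}

\begin{proof}
The non-constant elements of $\cP_k(\lambda)$ have the form $P=\la\xi,u\ra^\delta\xi\xi'Y$ with $Y\in M_{k-1}(\xi^\perp)$. Here $\delta=2$ in case (B) and $\delta=1$ otherwise. Put $\zeta=\bar\xi=f_1+e_m$. For every $\tilde P\in\Sb^\delta(\V_\C)\otimes\cD$ we have
\begin{equation}\label{eq:adjoint}
(\tilde P|P)=(\tilde P(\zeta)\,|\,\xi\xi'Y).
\end{equation}
If $\tilde P$ takes values in $M_k$, this equals $\sigma\tilde P(\zeta,\bar Y)$. Thus $P$ is orthogonal to the invariant subspace $\ker\sigma$, and so is $\pr_\lambda P$.

In a linear relation among the $\Phi_{\pr_\lambda P}$, the part of degree $\delta$ of the integrand lies in $\ker\sigma$ by Lemma~\ref{lem:symbol}. Being also orthogonal to $\ker\sigma$, it is zero. The constant part then vanishes as well, as one sees on $k$-dimensional polytopes, and its coefficients are zero by Proposition~\ref{prop:M}. So it suffices to prove that the $\pr_\lambda P$ are independent for the non-constant $P$.

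We test them against highest weight vectors. The linear map $u^+=\sum\la f_i,u\ra e_i$ is $\U(m)$-invariant, and its value at $\zeta$ is $e_m$. We use
\[
\tilde P=u^+(u^+)'\,v_\lambda(X,y,z)\ \text{ in case (B)},\qquad
\tilde P=u^+(s)\,v_\lambda(X,y,z)\ \text{ otherwise},
\]
where $s\in\C^2$. These are highest weight vectors of weight $\lambda$. It is therefore enough to show that the products $(\tilde P|P)$ are independent as functions of $X,y,z,s$.

To evaluate \eqref{eq:adjoint}, we may substitute
\[
e_1\mapsto\xi+\rho,\qquad f_m\mapsto\xi-\rho,\qquad e_m\mapsto\kappa,\qquad f_1\mapsto-\kappa
\]
in $\tilde P(\zeta)$ and then treat $\xi,\rho,\kappa$ as orthonormal. Indeed, this reproduces the hermitian products of $e_1,f_m,e_m,f_1$ with $\xi,\rho,\kappa$. Write $y^*=X^*y$ and $z^*=Xz$. If $b\ge1$, then by \eqref{eq:T} the coefficient of $\xi\xi'$ in $T_1T_m$ becomes
\[
U=[y,z]+2\rho(z)\kappa(y^*)-2\rho(y)\kappa(z^*)-4[y^*,z^*]\rho\rho'\kappa\kappa' .
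\]

\emph{Case} (B). We have $\kappa\kappa'U=Q_0\,\kappa\kappa'$. So the products are $\pm Q_0$ times the values \eqref{eq:value} for the weight $(\lambda_2,\dots,\lambda_{m-1})$. They are independent by Lemma~\ref{lem:ring}.

\emph{Case} (C). Now $\lambda_m=0$, and the coefficient of $\xi\xi'\kappa\kappa'$ in $\kappa(s)T_1T_m$ is $[s,(X^*-X)y]$. This function is not zero, and we conclude as in case (B).

\emph{Case} (D). Here $\lambda_2=1$, so $T_2=e_2(y)-e_2e_2'f_2(y^*)$. Also
\[
\kappa(s)U=Q_0\,\kappa(s)+2\kappa\kappa'\big([s,z^*]\rho(y)-[s,y^*]\rho(z)\big).
\]
Up to sign, the products of $\kappa(s)UT_2$ with $Y_1,Y_2,Y_3$ are
\[
Q_0[s,y],\qquad Q_0[s,y^*],\qquad 2Q_2[s,y]-4Q_1[s,y^*].
\]
For the third we used $[y,y^*]z^*=Q_1y^*-Q_2y$ and $[z,y^*]=-Q_1$. The factor $w$ multiplies each of these by its value \eqref{eq:value}.

For generic $X$ and $y$, the forms $[s,y]$ and $[s,y^*]$ in $s$ are independent. By Lemma~\ref{lem:ring}, a linear relation therefore gives $g_1,g_2,g_3\in\cA$ of bidegree $(c,b-1)$ with
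\[
g_1Q_0+2g_3Q_2=0,\qquad g_2Q_0-4g_3Q_1=0,
\]
where $g_3$ is a combination of standard monomials with $\beta_0=0$. These monomials belong to the basis of standard monomials of the ring
\[
\cA/(Q_0)=\C[R_0,R_1,R_2,Q_1,Q_2]/(R_0Q_2-R_1Q_1),
\]
which is a domain. The first equation gives $g_3=0$. Then $g_1=g_2=0$, since $\cA$ is a domain too.
\end{proof}

\begin{proofof}{Theorem~\ref{thm:general}}
By Schur's orthogonality relations, $Z_P=Z_{\pr_\lambda P}$. Moreover, averaging against $v$ maps the highest weight vectors of weight $\lambda$ in $\Val_k$ isomorphically onto $(\Val_k\otimes\Gamma_\lambda^*)^{\U(m)}$. So the $Z_P$ are independent by Propositions~\ref{prop:A} and~\ref{prop:BCD}, and it remains to count them.

In case (A) we have $E_\lambda=0$. By Proposition~\ref{prop:M}, the size of $\cP_k(\lambda)$ is the dimension given by Theorem~\ref{thm:dim}.

In the other cases we count over all $k$ together. Every listed polynomial takes values in some $M_k$ with $1\le k\le n-1$, apart from two constants for $\lambda=0$, which account for $\Val_0$ and $\Val_n$. List (B) has $N(c,b)+N(c,b-1)$ members, and list (C) has $N(c-1,0)$. In (D), each of $Y_1$ and $Y_2$ contributes $N(c,b-1)$ members, and $Y_3$ contributes $N(c,b-1)-N(c,b-2)$. These totals agree with Lemma~\ref{lem:small}. Since the families are independent in each degree, they are bases in each degree.
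\end{proofof}

\section{A basis for symmetric tensor valuations in terms of K\"ahler angles}\label{sec:sym}

For symmetric tensors, no averaging over the group is needed. The integrands of Theorem~\ref{thm:sym} are hermitian relatives of those in the generalized local Minkowski tensors of Hug and Schneider \cite{HS}. We need one more property of the symbol.

\begin{lemma}\label{lem:const}
If a constant $w\in M_k$ has $\sigma w=0$, then $w$ is a multiple of $D^0$. Moreover, $\sigma D^0(\phi,\psi)(\zeta,F)=\la\phi,\zeta\ra\la\psi,\zeta\ra$.
\end{lemma}

\begin{proof}
Let $F$ be a real $(k-1)$-plane. On each real $2$-plane orthogonal to $F$, the quadratic form $v\mapsto\la w,vv'F^{(2)}\ra$ vanishes on both complex isotropic lines. It is thus a multiple of $\la v,v\ra$ there. Hence $w$ takes equal values on any two $k$-planes that share a $(k-1)$-plane, and so it is constant. The second claim holds because the Gram matrix of $\zeta$ together with an orthonormal basis of $F$ is $\mathrm{diag}(0,1,\dots,1)$.
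\end{proof}

\begin{proofof}{Theorem~\ref{thm:sym}}
The valuations in the statement are equivariant by construction. The module $\Sb^d(\V_\C)$ is the sum of the $\Gamma_{(p,0,\dots,0,-q)}$ with $d-p-q$ even and non-negative. For fixed $p,q$, the five rows of the table, when present, have
\[
\lfloor\ell/2\rfloor+1,\quad\lfloor(\ell-1)/2\rfloor,\quad\lfloor(\ell-1)/2\rfloor,\quad\ell_1,\quad\lfloor\ell/2\rfloor
\]
members, with one fewer in the first row if $p+q=1$. These add up to the multiplicity in Lemma~\ref{lem:pq}. So only independence is left to prove.

We may treat $x^+$ and $x^-$ as independent variables, with $|x|^2=2\la x^+,x^-\ra$. A linear relation splits according to the value of $p-q$. In a non-trivial part, cancel the largest common power of $|x|^2$ and substitute $x^+=e_1$, $x^-=f_m$. This makes $|x|^2$ vanish and leaves a non-trivial relation for a single pair $(p,q)$. So we fix $p,q$, put $h_+=\la e_1,u\ra$ and $h_-=\la f_m,u\ra$, and suppose that $\Phi_P=0$ for
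\begin{align*}
P={}&h_+^ph_-^q(c_0D^0+w_0)+h_+^{p-2}h_-^qw_++h_+^ph_-^{q-2}w_-\\
&+h_+^{p-1}h_-^{q-1}w_1+h_+^{p-2}h_-^{q-2}w_2 .
\end{align*}
Here $w_0$ is a combination of the $D^{2i}$ with $i\ge1$, and $w_+,w_-,w_1,w_2$ are combinations of the elements of $M_k$ in the other four rows. Terms absent from the table are understood to be zero. The isotropic cone is irreducible, so $h_+h_-\neq0$ on a dense subset of it. By continuity, we may cancel powers of $h_\pm$ in identities between symbols.

\smallskip\emph{Step 1.}
Lemma~\ref{lem:symbol} with $\delta=p+q$ gives $\sigma(c_0D^0+w_0)=0$. By Lemmas~\ref{lem:const} and~\ref{lem:det}(i), all coefficients of $w_0$ vanish. If $p+q=0$, then $c_0=0$, because $\Phi_{D^0}$ is a positive multiple of the $k^{\rm th}$ intrinsic volume. If $p+q=1$, the term $c_0$ is absent. So assume $p+q\ge2$. Lemma~\ref{lem:symbol} with $\delta=p+q-2$ and $H=c_0h_+^ph_-^q$ now gives, at every $(\zeta,F)$,
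\begin{equation}\label{eq:rel}
h_+^{p-2}h_-^q\,\sigma w_++h_+^{p-1}h_-^{q-1}\,\sigma w_1+h_+^ph_-^{q-2}\,\sigma w_-=Cc_0h_+^ph_-^q .
\end{equation}

\smallskip\emph{Step 2.}
Suppose that the second row is present. Then $p\ge2$ and $m\ge\ell\ge3$. Cancel $h_+^{p-2}$ in \eqref{eq:rel} and evaluate at $\zeta=e_m+f_2$, where $h_+=0$ and $h_-=1$. This gives $\sigma w_+(\zeta,\cdot)=0$.

Let $v=e_2-f_m$, and let $F_0$ be any real $(k-3)$-plane in the copy of $\C^{m-3}$ with indices $3,\dots,m-1$. Then $v$, $f_1$ and $F_0$ lie in $\zeta^\perp$. Consider the matrix of \eqref{eq:form}, for $s=1$ and $\phi_1=\psi_1=e_1$, in the vectors $\zeta,v,f_1$ and an orthonormal basis of $F_0$. It is block diagonal. The block of $\zeta,v$ has determinant $\tau^2\la J\zeta,v\ra^2=-4\tau^2$, and the block of $f_1$ is $\varepsilon_1$. Therefore
\[
\sigma D^{2i}(e_1,e_1)\big(\zeta,\,vv'f_1f_1'F_0^{(2)}\big)=-4D^{2i-2}_{F_0}.
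\]
We have $0\le2i-2\le\ell-3$. By Lemma~\ref{lem:det}(i), with $r=m-3$ and degree $k-3$, all coefficients of $w_+$ vanish. The same holds for $w_-$, by the symmetry $e_i\leftrightarrow f_{m+1-i}$.

\smallskip\emph{Step 3.}
If $pq=0$, then \eqref{eq:rel} now gives $c_0=0$. Otherwise it gives $\sigma w_1=Cc_0h_+h_-$. By Lemma~\ref{lem:const}, the element $w_1-Cc_0D^0(e_1,f_m)$ has zero symbol and is thus a multiple of $D^0$. It has non-zero weight, so it is zero. By Lemma~\ref{lem:det}(ii), $c_0$ and all coefficients of $w_1$ vanish.

\smallskip\emph{Step 4.}
Only the term with $w_2$ is left. Lemma~\ref{lem:symbol} gives $\sigma w_2=0$. As $w_2$ has non-zero weight, Lemma~\ref{lem:const} gives $w_2=0$. Its coefficients vanish by Lemma~\ref{lem:det}(iii).
\end{proofof}

\end{document}
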